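\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Asq}{A_{\rm sq}}

\title{A Tight Bound for Anchored Square Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite set $P$ of points in the unit square, an \emph{anchored square packing} assigns to each point an empty axis-aligned square with a corner at that point, so that the squares stay in the unit square and do not overlap. We prove that every nonempty set $P$ has such a packing of area at least $2/9$. This constant is the best possible. The previous lower bound, due to Balas, Dumitrescu, and T\'oth, was $5/32$.

For anchored \emph{rectangles}, the same authors asked whether the worst-case area is $2/3$. We show that area $\frac{1}{2\ln 2}-\frac{3}{\ln(1/\delta)}$ can be covered whenever all empty rectangles along one side of the unit square have area at most $\delta$. Since $\frac{1}{2\ln 2}=0.721\ldots$, well-distributed point sets exceed $2/3$.
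\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n\geq 1$ points in $U=[0,1]^2$. All rectangles in this paper are axis-aligned, and they may be degenerate. A rectangle is \emph{empty} if its interior contains no point of $P$, and it is \emph{anchored} at $p$ if $p$ is one of its corners. An \emph{anchored rectangle packing} for $P$ is a family of pairwise interior-disjoint empty rectangles in $U$, one anchored at each point of $P$. If all of them are squares, it is an \emph{anchored square packing}. Denote the largest area of such packings by $A(P)$ and $\Asq(P)$, respectively, and let $A(n)$ and $\Asq(n)$ be the infima over all $n$-element sets.

Balas, Dumitrescu, and T\'oth~\cite{BDT} proved that
\[
\frac{5}{32}\leq \Asq(n)\leq\frac{7}{27}
\qquad\text{and}\qquad
\frac{7}{12}-O\!\left(\frac1n\right)\leq A(n)\leq\frac23 ,
\]
and they observed that two points can force the area of the squares down to $2/9$. We show that no set of points, of any size, is worse than this pair.

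\paragraph{Contributions.}
Table~\ref{tab} lists the results.

\smallskip
(i) We determine the area that anchored squares are guaranteed to cover:
\[
\min_{P\neq\emptyset}\Asq(P)=\frac29
\]
(Theorem~\ref{thm:sq} in Section~\ref{sec:sq}). In particular, the lower and upper bounds on $\Asq(n)$ are now within a factor of $7/6$ for every $n$.

\smallskip
(ii) We show that $A(P)\geq \frac{1}{2\ln 2}-o(1)$ as the largest area of an empty rectangle along one side of $U$ tends to zero (Theorem~\ref{thm:rect} in Section~\ref{sec:rect}). Hence a set with $A(P)\leq 2/3$ must leave an empty rectangle of area bounded away from zero along each side of $U$.

\smallskip
The constant in (i) is optimal as a bound for all $n$, and it is attained for $n=2$. We do not settle the questions in~\cite{BDT} of whether the worst cases for large $n$ are $7/27$ for squares and $2/3$ for rectangles.

\begin{table}[h]
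\centering
\begin{tabular}{|l||c|c|}
\hline
Guaranteed area & in~\cite{BDT} & this paper\\ \hline
\rule{0pt}{2.6ex}squares, all nonempty sets & $5/32$ & $2/9$ (tight)\\
\rule{0pt}{2.6ex}rectangles, sets as in Theorem~\ref{thm:rect} & $\frac{7}{12}-O(\frac1n)$ & $\frac{1}{2\ln2}-\frac{3}{\ln(1/\delta)}$\\[0.6ex]
\hline
\end{tabular}
\caption{Lower bounds for anchored packings in the unit square.}\label{tab}
\end{table}

\paragraph{Motivation and related work.}
Anchored packings go back to a question of Freedman~\cite{Tu}: if $P$ contains the origin, can rectangles with their \emph{lower-left} corners at the points of $P$ always cover half of $U$? Dumitrescu and T\'oth~\cite{DT} obtained the first positive constant, $0.091$, and Damerius et al.~\cite{DKKS} raised it to $0.39$. The version in which any corner may be the anchor is also related to map labeling; see~\cite{BDT}. Biedl et al.~\cite{BBMM} studied anchors on the boundary of $U$.

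For squares, Akitaya et al.~\cite{AJST} proved that maximizing the area is NP-hard. They also showed that the union of \emph{all} empty anchored squares has area at least $1/2$, which is tight. That result allows overlaps and several squares per anchor.

Our proof of (i) starts as the proof of the $5/32$ bound does~\cite{BDT}: we use induction if all four quadrants of $U$ contain points, and extreme points anchor squares in adjacent empty regions. When a quadrant is empty, the proof in~\cite{BDT} examines further levels of a quadtree. We instead cut $U$ along two lines through points of $P$, and bound the two squares that these points can anchor together. The proof of (ii) uses the strip construction of~\cite{BDT}, applied inside random strips whose heights range over many scales.

\paragraph{Notation.}
The coordinates of a point $p$ are $x_p$ and $y_p$. A square anchored at $p$ is specified by its side length and its direction from $p$; for instance, it is directed \emph{up and left} if $p$ is its lower-right corner. Points for which no square is specified receive degenerate squares. A rectangle is \emph{occupied} if it is not empty. We write $t_+=\max(t,0)$.

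\section{Upper Bounds}\label{sec:upper}

The first example below is from~\cite{BDT}. The second is not needed for the proofs, but it shows that point sets on a diagonal are not the only obstacles to the value $7/27$.

\begin{proposition}\label{prop:upper}
We have $\Asq(2)\leq 2/9$ and $\Asq(4)\leq 1/4$.
\end{proposition}

\begin{proof}
Let $P=\{(\frac13,\frac13),(\frac23,\frac23)\}$. A square of side greater than $1/3$ anchored at one of these points either leaves $U$ or has the other point in its interior. Thus $\Asq(P)\leq 2/9$.

Next let $P=\{(\frac14,\frac12),(\frac12,\frac14),(\frac34,\frac12),(\frac12,\frac34)\}$, and consider a square of side greater than $1/4$ anchored at $(\frac14,\frac12)$. If it is directed left, it leaves $U$. If it is directed right, it has $(\frac12,\frac14)$ or $(\frac12,\frac34)$ in its interior. By symmetry, every square in a packing has area at most $1/16$.
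\end{proof}

\section{Lower Bound for Anchored Square Packings}\label{sec:sq}

\begin{theorem}\label{thm:sq}
Every nonempty finite set $P\subset[0,1]^2$ admits an anchored square packing of area at least $2/9$. This bound is the best possible.
\end{theorem}

Tightness follows from Proposition~\ref{prop:upper}. We prove the lower bound by induction on $n=|P|$. Throughout the section, we assume that it holds for all smaller nonempty sets, and hence, after scaling, in every square container.

\paragraph{General position.}
As in~\cite{AJST}, it suffices to treat generic sets. Indeed, suppose that a sequence of $n$-point sets converges to $P$ and each set has a packing of area at least $2/9$. Along a subsequence, the direction of each square is constant and its side length converges. The limit squares lie in $U$, are empty, and are interior-disjoint, since all three conditions are closed. They form a packing for $P$ of area at least $2/9$.

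We therefore assume that no two points have the same $x$- or $y$-coordinate, and that no coordinate equals $0$, $1/2$, or $1$.

\begin{lemma}\label{lem:region}
Let $X\subseteq U$ be a rectangle with shorter side $s$, whose interior contains at least one and at most $n-1$ points of $P$. These points anchor interior-disjoint empty squares in $X$, at most one per point, of total area
\begin{itemize}\itemsep 0pt
\item[\rm (i)] at least $\frac29s^2$;
\item[\rm (ii)] at least $\frac14s^2$, if $s\leq\frac12$ and $X$ is $[0,1]\times[0,s]$ or $[0,s]\times[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Some $s\times s$ square in $X$ is occupied. Apply the induction hypothesis to the points in its interior.

(ii) By symmetry, let $X=[0,1]\times[0,s]$. Bisect $X$ by a vertical line. If both halves are occupied, then (i) gives area $\frac49s^2$. Otherwise assume that the right half is empty, the other case being symmetric. Let $v$ be the rightmost point of $P$ in the interior of $X$. Take the square of side $s/2$ anchored at $v$ that is directed right and toward the farther horizontal side of $X$. It lies in $X$ and is empty.
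\end{proof}

\paragraph{The subdivision.}
If all four quadrants of $U$ are occupied, then Lemma~\ref{lem:region}(i) gives area $4\cdot\frac29\cdot\frac14=\frac29$. So we may assume that the upper-right quadrant is empty. Since $\frac14>\frac29$, we may also assume that
\begin{equation}\label{eq:half}
\text{no point of $P$ anchors an empty square of side $1/2$ in $U$.}
\end{equation}
The top half of $U$ is then occupied, as otherwise the highest point of $P$ would violate~\eqref{eq:half}. Likewise, the right half is occupied.

Let $p$ be the rightmost point in the top half, and let $q$ be the highest point in the right half. Then $p$ lies in the upper-left quadrant and $q$ lies in the lower-right quadrant. Put
\[
x=x_p,\qquad y=y_q,\qquad w=1-x,\qquad h=1-y .
\]
Reflecting in the main diagonal if necessary, we may assume that
\[
y\leq x<\tfrac12<w\leq h .
\]
The vertical line through $p$ and the horizontal line through $q$ cut $U$ into four rectangles:
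\[
\begin{array}{ll}
R_2=[0,x]\times[y,1],\qquad & R_1=[x,1]\times[y,1],\\[0.5ex]
R_3=[0,x]\times[0,y], & R_4=[x,1]\times[0,y].
\end{array}
\]
The point $p$ lies on the common side of $R_1$ and $R_2$, and $q$ lies on the common side of $R_1$ and $R_4$.

We claim that $R_1$ is empty. By the choice of $p$ and $q$, every point of $P$ in the interior of $R_1$ lies in the lower-left quadrant of $U$. If there were such points, one with the largest coordinate sum would anchor an empty square of side $1/2$ directed up and right, contrary to~\eqref{eq:half}.

The points $p$ and $q$ split the left and bottom sides of $R_1$ into segments of lengths
\[
a=y_p-y,\qquad a'=1-y_p,\qquad b=x_q-x,\qquad b'=1-x_q .
\]
Both sides of $R_1$ are longer than $1/2$, so by~\eqref{eq:half} all four lengths are less than $1/2$. Hence the square erected on each of the four segments lies in $R_1$. Thus, within $R_1$, the point $p$ anchors a square of side $a$ directed down and one of side $a'$ directed up. The point $q$ anchors a square of side $b$ directed left and one of side $b'$ directed right. Put
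\[
\alpha=\max(a,a')\geq h/2,\qquad \beta=\max(b,b')\geq w/2 .
\]
Similarly, if $R_2$ is empty then $p$ anchors a square of side $\min(x,\alpha)$ in $R_2$. If $R_4$ is empty then $q$ anchors a square of side $\min(y,\beta)$ in $R_4$.

The squares in $R_1$ may overlap. The next lemma bounds what $p$ and $q$ can cover together. Let $\lambda=1+\sqrt2$.

\begin{lemma}\label{lem:corner}
Let $G$ be the largest total area of two interior-disjoint squares in $R_1$ anchored at $p$ and $q$, respectively. Then $G=u^2+w^2/4$ for some $u\geq\max(w/2,\,h/\lambda)$. In particular, $G\geq w^2/2$.
\end{lemma}

\begin{proof}
Since $G\geq\beta^2\geq w^2/4$, we can define $u=\sqrt{G-w^2/4}$.

Suppose first that $a\leq\beta$. Then $q$ anchors a square of side $a$ in $R_1$. It lies below the horizontal line through $p$, while the square of side $a'$ at $p$ lies above that line. Hence $G\geq a^2+a'^2\geq h^2/2$. As $w\leq h$, this gives $u\geq h/2\geq\max(w/2,h/\lambda)$.

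Suppose now that $a>\beta$. We use three packings.
\begin{itemize}\itemsep 0pt
\item Take the square of side $b$ at $p$ directed down and right, and the square of side $b'$ at $q$ directed up and right. The vertical line through $q$ separates them, so $G\geq b^2+b'^2\geq w^2/2$. Hence $u\geq w/2$, and consequently $G\leq 2u^2$.
\item Take only the square of side $a$ at $p$. This gives $a\leq\sqrt G\leq\sqrt2\,u$.
\item Take the square of side $a'$ at $p$ and the square of side $\beta$ at $q$. The horizontal line through $p$ separates them, so $G\geq a'^2+w^2/4$. Hence $a'\leq u$.
\end{itemize}
It follows that $h=a+a'\leq\lambda u$.
\end{proof}

We also use the elementary inequality
\begin{equation}\label{eq:cs}
c\,t^2+c'(1-t)^2\geq\frac{c\,c'}{c+c'}\qquad(c,c'>0,\ t\in\mathbb R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
If $x\leq 1/3$, then Lemma~\ref{lem:corner} gives area at least $w^2/2\geq 2/9$. So assume that $x>1/3$. The function $t^2+(1-t)^2/4$ is increasing for $t\geq 1/5$ and equals $2/9$ at $t=1/3$. Therefore
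\begin{equation}\label{eq:two}
x^2+\beta^2\geq x^2+\frac{(1-x)^2}{4}>\frac29 .
\end{equation}

Each point other than $p$ and $q$ lies in the interior of $R_2$, $R_3$, or $R_4$. We distinguish four cases, which together cover all possibilities. Lemma~\ref{lem:region} is applied only to rectangles that have neither $p$ nor $q$ in their interior, so its hypothesis on the number of points holds and no anchor is used twice.

\medskip\noindent{\bf Case 1: $R_2$ and $R_3$ are empty.}
Since $y_p>1/2>x$, the square of side $x$ at $p$ directed down and left lies in $R_2\cup R_3$. Add the square of side $\beta$ at $q$ in $R_1$. The total area exceeds $2/9$ by~\eqref{eq:two}.

\medskip\noindent{\bf Case 2: $R_4$ and at least one of $R_2,R_3$ are occupied.}
Apply Lemma~\ref{lem:corner} to $R_1$, Lemma~\ref{lem:region}(ii) to $R_2\cup R_3$, and Lemma~\ref{lem:region}(i) to $R_4$. We have $w^2+x^2\geq 1/2$ and $y=1-h\geq(1-\lambda u)_+$. The total area is therefore at least
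\[
u^2+\frac{w^2}{4}+\frac{x^2}{4}+\frac29y^2\;\geq\;\frac18+F(u),
\qquad\text{where } F(u)=u^2+\frac29(1-\lambda u)_+^2 .
\]
The function $F$ is convex, and $F'(\frac14)=\frac12-\frac{1+2\sqrt2}{9}>0$. Since $u\geq w/2>1/4$, the area is at least
\[
\frac18+F\!\left(\frac14\right)=\frac{3}{16}+\frac{11-6\sqrt2}{72}=\frac{49-12\sqrt2}{144}>\frac{32}{144}=\frac29 .
\]
The last inequality holds because $17^2=289>288=(12\sqrt2)^2$.

\medskip\noindent{\bf Case 3: $R_4$ is empty and $R_2$ is occupied.}
Take the square of side $\alpha$ at $p$ in $R_1$, and apply Lemma~\ref{lem:region}(i) to $R_2$. This covers area at least $\frac14h^2+\frac29x^2$. We complete the packing in $R_3\cup R_4$.

Suppose that $\beta\geq y$ or that $R_3$ is empty. Then $q$ anchors an empty square of side $y$ in $R_3\cup R_4$. Indeed, if $\beta\geq y$ there is such a square in $R_4$. If $R_3$ is empty, we can direct the square down and left, since $x_q>1/2>y$. By~\eqref{eq:cs} and $x>1/3$, the total area is at least
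\[
y^2+\frac{(1-y)^2}{4}+\frac29x^2\geq\frac15+\frac{2}{81}=\frac{91}{405}>\frac29 .
\]

Otherwise $\beta<y$ and $R_3$ is occupied. Take a square of side $\beta$ at $q$ in $R_4$, and apply Lemma~\ref{lem:region}(i) to $R_3$. By~\eqref{eq:cs}, the total area is at least
\[
\left(\frac{(1-x)^2}{4}+\frac29x^2\right)+\left(\frac{(1-y)^2}{4}+\frac29y^2\right)\geq\frac{4}{17}>\frac29 .
\]

\medskip\noindent{\bf Case 4: $R_2$ and $R_4$ are empty and $R_3$ is occupied.}
If $\alpha\geq x$, then $p$ anchors a square of side $x$ in $R_2$, and we finish by~\eqref{eq:two} as in Case~1. Assume that $\alpha<x$. We construct two packings, of areas $S_1$ and $S_2$, and show that a weighted average of these areas exceeds $2/9$.

For the first packing, take a square of side $\alpha$ at $p$ in $R_2$ and a square of side $\beta$ at $q$ in $R_1$, and apply Lemma~\ref{lem:region}(ii) to $R_3\cup R_4$. Then $S_1\geq\alpha^2+\beta^2+y^2/4$. Define
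\[
\psi(t)=\left(\max\left(\tfrac14,\tfrac12-t\right)\right)^2 ,
\]
and write $y=\frac12-\eta$ with $\eta>0$. We have $\alpha\geq h/2=\frac14+\frac\eta2$ and $\alpha\geq a=\frac12-a'+\eta$. Hence $\alpha\geq\sqrt{\psi(a')}+\frac{\eta}{2}$, and so $\alpha^2\geq\psi(a')+\frac\eta4$. Also $\frac14y^2\geq\frac1{16}-\frac\eta4$. Finally, $\beta^2\geq\psi(b')$, because $b+b'>\frac12$. Altogether,
\begin{equation}\label{eq:S1}
S_1\geq\psi(a')+\psi(b')+\frac1{16}.
\end{equation}

For the second packing, let $M=\max(a',b')$ and $m=\min(a',b')$. Take the square of side $a'$ at $p$ directed up and left. It lies in $R_2$, since $a'\leq\alpha<x$. Take also the square of side $b'$ at $q$ directed up and right, which lies in $R_1$. The square $Q=[0,1-M]^2$ is interior-disjoint from both, because $y_p\geq 1-M$ and $x_q\geq 1-M$. For the same reason, neither $p$ nor $q$ lies in its interior. As $M<1/2$, the square $Q$ contains $R_3$ and is therefore occupied. Applying Lemma~\ref{lem:region}(i) to $Q$ yields
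\begin{equation}\label{eq:S2}
S_2\geq m^2+M^2+\frac29(1-M)^2 .
\end{equation}

Inequalities~\eqref{eq:S1} and~\eqref{eq:S2} give
\[
3S_1+5S_2\geq\frac3{16}+\bigl(5m^2+3\psi(m)\bigr)+f(M),
\]
where $f(t)=5t^2+\frac{10}{9}(1-t)^2+3\psi(t)$. Since $m<\frac12$, we have $\psi(m)\geq(\frac12-m)^2$. Then~\eqref{eq:cs}, with $t=2m$, shows that $5m^2+3\psi(m)\geq\frac{15}{32}$. The function $f$ is convex, and its left and right derivatives at $t=\frac14$ are $-\frac23$ and $\frac56$. Hence $f(M)\geq f(\frac14)=\frac98$. Consequently,
\[
\max(S_1,S_2)\geq\frac18\left(\frac3{16}+\frac{15}{32}+\frac98\right)=\frac{57}{256}>\frac29 .
\]

\smallskip
Every case gives area at least $2/9$, which completes the induction.
\end{proof}

\section{Lower Bound for Anchored Rectangle Packings}\label{sec:rect}

Cut a horizontal strip by vertical lines through its points, and give each point the column to its right. The point can then cover the part of its column above it or the part below it. This is the construction in~\cite{BDT}, and it may cover only half of a column. We show that it does much better on average, provided that both the position and the height of the strips are random.

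\begin{theorem}\label{thm:rect}
Let $P\subset U$ be a finite set and let $0<\delta<1$. Suppose that every empty rectangle in $U$ that has a side on the left side of $U$ has area at most $\delta$. Then
\[
A(P)\geq\frac{1}{2\ln2}-\frac{3}{\ln(1/\delta)} .
\]
In particular, $A(P)>2/3$ if $\delta\leq e^{-55}$.
\end{theorem}

\begin{proof}
Put $\rho=\frac1{2\ln 2}$ and $L=\ln(1/\delta)$. Order $P$ by $x$-coordinates, breaking ties arbitrarily. For $p\in P$ and $a,b>0$, consider the strip $[0,1]\times[y_p-b,y_p+a]$. If it is contained in $U$, let $W_p(a,b)$ be the horizontal distance from $p$ to the next point of $P$ in the strip, or to the right side of $U$ if there is no such point. Otherwise let $W_p(a,b)=0$. The function $W_p$ is nonincreasing in each variable.

For $h>0$, choose $t\in[0,h)$ uniformly at random. Draw the horizontal lines at heights $t+jh$ for $j\in\mathbb Z$, and keep the strips between consecutive lines that are contained in $U$. Almost surely, no point of $P$ lies on one of the lines. Suppose that $p$ lies in a kept strip, at distance $a$ from its top and $b=h-a$ from its bottom. The \emph{column} of $p$ is the rectangle
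\[
[x_p,x_p+W_p(a,b)]\times[y_p-b,y_p+a].
\]
The columns are empty and interior-disjoint. Assign to $p$ the larger of the two parts into which the horizontal line through $p$ cuts its column. This yields an anchored rectangle packing.

The expected total area of the columns and the expected area of the packing are, respectively,
\[
C(h)=\sum_{p\in P}\int_0^hW_p(a,h-a)\,da,\qquad
D(h)=\sum_{p\in P}\int_0^h\frac{\max(a,h-a)}{h}\,W_p(a,h-a)\,da .
\]
Clearly $C(h)\leq1$ and $D(h)\leq A(P)$. There are at most $1/h$ kept strips, and their total area is at least $1-2h$. In each of them, the part not covered by columns is an empty rectangle along the left side of $U$. Hence $C(h)\geq 1-2h-\delta/h$, and
\begin{equation}\label{eq:C}
\int_\delta^1C(h)\,\frac{dh}{h}\geq L-3 .
\end{equation}

Define a measure $\mu$ and a function $s$ on the positive quadrant by
\[
d\mu=\sum_{p\in P}W_p(a,b)\,\frac{da\,db}{a+b},\qquad s=\frac{\max(a,b)}{a+b}.
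\]
The measure $\mu$ is supported on the region $a+b\leq1$. Substituting $h=a+b$ gives
\begin{equation}\label{eq:mu}
\int_\delta^1\bigl(D(h)-\rho\,C(h)\bigr)\frac{dh}{h}=\int_{a+b\geq\delta}(s-\rho)\,d\mu .
\end{equation}

We claim that the region $\max(a,b)\geq\delta$ contributes a nonnegative amount to the right-hand side. By symmetry, it suffices to consider its part with $a\geq b$. Use $a\geq\delta$ and $s\in[\frac12,1)$ as coordinates there. Then $b=a(1-s)/s$, and $da\,db/(a+b)$ becomes $da\,ds/s$. For fixed $p$ and $a$, the function $g(s)=W_p(a,a(1-s)/s)$ is nondecreasing. Hence $(s-\rho)(g(s)-g(\rho))\geq0$, and
\[
\int_{1/2}^1(s-\rho)\,g(s)\,\frac{ds}{s}\;\geq\; g(\rho)\int_{1/2}^1(s-\rho)\,\frac{ds}{s}
\;=\;g(\rho)\left(\frac12-\rho\ln2\right)=0 .
\]
Integrating over $a$ and summing over $p$ proves the claim.

The rest of the domain in~\eqref{eq:mu} lies in the region $\delta\leq a+b\leq2\delta$, whose measure is $\int_\delta^{2\delta}C(h)\,dh/h\leq\ln2$. Since $s-\rho\geq\frac12-\rho>-\frac14$, the quantity in~\eqref{eq:mu} is at least $-\frac14\ln2$. Together with~\eqref{eq:C}, this yields
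\[
L\cdot A(P)\geq\int_\delta^1D(h)\,\frac{dh}{h}\geq\rho(L-3)-\frac{\ln2}{4}\geq\rho L-3 .
\]
The last assertion of the theorem follows from $\rho-\frac23>0.0546>\frac{3}{55}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The following questions remain open.

\begin{enumerate}\itemsep 1pt
\item Is $\Asq(n)\geq1/4$ for all $n\neq2$? By Proposition~\ref{prop:upper}, this would be tight for $n=4$.
\item Does $\Asq(n)$ tend to $7/27$, and does $A(n)$ tend to $2/3$ (cf.~\cite{BDT})? By Theorem~\ref{thm:rect}, the second question only concerns sets that leave an empty rectangle of area greater than $e^{-55}$ along each side of $U$.
\item Two points at the thirds of a main diagonal of $[0,1]^d$ limit the volume of an anchored cube packing to $2/3^d$. Theorem~\ref{thm:sq} shows that this is the worst case for $d=2$. Is it the worst case in every dimension $d\geq2$?
\end{enumerate}

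\begin{thebibliography}{9}

\bibitem{AJST}
H.~A. Akitaya, M.~D. Jones, D.~Stalfa, and Cs.~D. T\'oth,
Maximum area axis-aligned square packings,
in \emph{Proc. 43rd Internat. Sympos. Math. Found. Comput. Sci.}, LIPIcs, 2018, pp.~77:1--77:15; arXiv:1806.09562.

\bibitem{BDT}
K.~Balas, A.~Dumitrescu, and Cs.~D. T\'oth,
Anchored rectangle and square packings,
in \emph{Proc. 32nd Internat. Sympos. Comput. Geom.}, LIPIcs~51, 2016, pp.~13:1--13:16; arXiv:1603.00060.

\bibitem{BBMM}
T.~Biedl, A.~Biniaz, A.~Maheshwari, and S.~Mehrabi,
Packing boundary-anchored rectangles and squares,
arXiv:1906.11948, 2019.

\bibitem{DKKS}
C.~Damerius, D.~Kaaser, P.~Kling, and F.~Schneider,
On greedily packing anchored rectangles,
in \emph{Proc. 48th Internat. Colloq. Automata, Languages, and Programming}, LIPIcs, 2021, article~61; arXiv:2102.08181.

\bibitem{DT}
A.~Dumitrescu and Cs.~D. T\'oth,
Packing anchored rectangles,
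\emph{Combinatorica} \textbf{35(1)} (2015), 39--61.

\bibitem{Tu}
W.~Tutte (ed.),
\emph{Recent Progress in Combinatorics},
Academic Press, New York, 1969, Problem~11, p.~345.

\end{thebibliography}
\end{document}
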